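# Parity-unimodality for necklaces and tableaux, and a disproof of the $q$-rious positivity conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stucky proved that the rational $q$-Schröder polynomials are parity-unimodal. The same property has been conjectured for three much larger families. We prove Stucky's conjecture for all necklace polynomials. For the major index on standard Young tableaux, we prove the local limit and log-concavity conjectures of Billey, Konvalinka and Swanson, and we prove their unimodality and parity-unimodality conjectures for all but finitely many shapes. For $q$-factorial ratios the property fails. In fact the Warnaar–Zudilin positivity conjecture is false, even asymptotically, because the Riemann zeta function has nontrivial zeros.

## 1. Introduction

Write $[j]=(1-q^j)/(1-q)$ and $[n]!=[1]\cdots[n]$. A polynomial is *parity-unimodal* if its even-indexed and its odd-indexed coefficients each form a unimodal sequence.

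Let $\mathcal U$ be the set of palindromic polynomials with nonnegative unimodal coefficients. It is closed under products and, by Sylvester's theorem, contains the $q$-multinomial coefficients. For a palindromic $P$ with nonnegative coefficients, $(1+q)P\in\mathcal U$ implies parity-unimodality. The converse holds when $\deg P$ is even.

### Necklaces

For $\alpha=(\alpha_1,\dots,\alpha_r)$ with sum $n$ and $\gcd(\alpha)=1$, put
$$C(\alpha;q)=\frac{[n-1]!}{[\alpha_1]!\cdots[\alpha_r]!}.$$
Using rational Cherednik algebras, Stucky proved the following.

**Stucky's theorem** [S, Theorem 1.2]. *If $\gcd(a,b)=1$ and $0\le k\le a<b$, then $C(k,a-k,b-k;q)$ is parity-unimodal.*

Xin and Zhong [XZ] gave an elementary proof for $k=0$, $a\le5$. Stucky conjectured the same conclusion for every $\alpha$ and checked it for $n\le30$.

**Theorem A.** *If $\gcd(\alpha)=1$, then $(1+q)C(\alpha;q)\in\mathcal U$. In particular, Stucky's conjecture holds.*

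### Tableaux

For a partition $\lambda\vdash n$ with hook lengths $h$, put
$$P_\lambda(q)=\frac{[n]!}{\prod_h[h]}=\sum_{k=0}^Dp_kq^k,\qquad m=\operatorname{aft}(\lambda)=n-\max(\lambda_1,\lambda_1').$$
Up to a power of $q$, this is the major index generating function of the standard tableaux of shape $\lambda$, also called the fake degree polynomial.

Billey, Konvalinka and Swanson determined its zero coefficients [BKS2] and its limit laws [BKS1]. Unimodality was known for special families, such as hooks and two-row shapes of odd size [RS]. On the basis of computations for $n\le50$, they conjectured a local limit theorem, log-concavity for almost all shapes, a classification of the unimodal $P_\lambda$, and parity-unimodality for all $\lambda$. See [BKS1, §8] and [BKS3, Conjectures 4.1–4.3].

**Theorem B.** *There are absolute constants $K_0,K_1,n_0$ with the following properties.*

1. *Let $m\ge1$, and let $\sigma^2$ be the variance of the distribution $p_k/P_\lambda(1)$. Uniformly in $\lambda$ and $k$,*
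$$\frac{p_k}{P_\lambda(1)}=\frac{e^{-(k-D/2)^2/2\sigma^2}}{\sigma\sqrt{2\pi}}+O\Big(\frac1{\sigma m}\Big).$$
2. *If $m\ge K_0$, then $p_k^2>p_{k-1}p_{k+1}$ for $K_0\le k\le D-K_0$. If $\lambda$ has at least $K_1$ corners, this holds for all $0<k<D$.*
3. *If $n\ge n_0$, then $(1+q)P_\lambda\in\mathcal U$. Moreover, $P_\lambda$ fails to be unimodal exactly when $\lambda$ or $\lambda'$ is one of the following:*
   - *a rectangle with at least two rows and two columns, in which case $p_1,\dots,p_{D-1}$ is still unimodal;*
   - *$(n-4,2,2)$;*
   - *$(n-2,2)$, $(n-4,4)$ or $(n-4,2,1,1)$, with $n$ even.*

Part 1 is the local limit conjecture. Only polynomially many partitions of $n$ have fewer than $K_1$ corners, so part 2 proves the log-concavity conjecture. For two-row rectangles, parts 2 and 3 prove the conjecture of Chen, Wang and Wang [CWW] that large $q$-Catalan polynomials are unimodal and log-concave apart from boundedly many terms at each end.

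We do not compute $n_0$. Part 3 therefore leaves finitely many shapes undecided in the other two conjectures.

### Factorial ratios

Tuples $\mathbf a,\mathbf b$ of positive integers satisfy *Landau's criterion* if
$$\sum_i\lfloor a_ix\rfloor\ge\sum_j\lfloor b_jx\rfloor\qquad\text{for all }x\ge0.$$
In that case $\mathcal D(\mathbf a,\mathbf b;q)=\prod[a_i]!/\prod[b_j]!$ is a polynomial.

Warnaar and Zudilin [WZ1] conjectured in 2011 that its coefficients are nonnegative, and proved this for balanced coprime pairs of height one. In [WZ2] they conjectured further that $(1+q)\mathcal D$ is unimodal. They also posed the easier problem of showing that $\mathcal D(n\mathbf a,n\mathbf b;q)$ is positive for all large $n$. Qin [Q] recently proved unimodality for the super Catalan family. All three general statements are false.

**Theorem C.** *Let $Q$ be the product of the primes up to $z$, where $z$ is any sufficiently large integer. With $\mu$ the Möbius function and $\varphi$ Euler's function, put*
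$$\mathcal D_n(q)=[n]!^{-\varphi(Q)}\prod_{d\mid Q}[Qn/d]!^{\,\mu(d)}.$$
*Then $\mathcal D_n=\mathcal D(n\mathbf a,n\mathbf b;q)$ for a pair that satisfies Landau's criterion, $\sum a_i=\sum b_j$ and $\gcd(\mathbf a,\mathbf b)=1$. There is an $\varepsilon=\varepsilon(z)>0$ such that, for all large $n$ and all $0\le j\le\varepsilon n^2$, the polynomial $(1+q)^j\mathcal D_n(q)$ has a negative coefficient.*

The proof does not give a numerical value of $z$.

### Method

Theorems A and B use exponential tilting and Fourier inversion, in the tradition of [OR, MPP, Q]. The difficulty is to bound a quotient of products uniformly on a circle. Our main observation is that the sublevel sets of $j\mapsto|1-q^j|/(1-|q|^j)$ are additive semigroups. The semigroup condition for weighted complete intersections, used in [GLY] to prove positivity, then becomes a bound on characteristic functions.

## 2. Proof of Theorem C

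Let $\mathbf a$ list the numbers $Q/d$ with $\mu(d)=1$. Let $\mathbf b$ list those with $\mu(d)=-1$, together with $\varphi(Q)$ ones. The two sums agree, and the gcd is $1$. By inclusion–exclusion,
$$\sum_i\lfloor a_ix\rfloor-\sum_j\lfloor b_jx\rfloor=\#\{1\le k\le Qx:\gcd(k,Q)=1\}-\varphi(Q)\lfloor x\rfloor\ge0.$$

For $u>0$ define
$$\eta(u)=\frac1u-\frac1{e^u-1},\qquad W(u)=\int_0^1x\,\eta(ux)\,dx,\qquad V(u)=\sum_{d\ge1}\frac{\mu(d)}{d^2}W(u/d).$$
We have $0<\eta<1/2$ and $0<W<1/4$, so $V$ is bounded and continuous.

**Lemma 1.** *$V(u)<0$ for some $u>0$.*

*Proof.* For $0<\Re s<1$ we have $\int_0^\infty\eta(u)u^{s-1}du=-\Gamma(s)\zeta(s)$, with absolute convergence [T, §2.7]. By Fubini's theorem, in the same strip,
$$\int_0^\infty V(u)u^{s-1}\,du=-\frac{\Gamma(s)\zeta(s)}{(2-s)\,\zeta(2-s)}.\tag{2.1}$$
The right side is holomorphic at every real point of $(0,2)$, since the two poles at $s=1$ cancel and $\zeta$ has no zero in $(0,2)$. The integral over $(0,1)$ is holomorphic for $\Re s>0$.

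Suppose $V\ge0$. Landau's theorem [MV, Lemma 15.1] says that a finite abscissa of convergence of $\int_1^\infty V(u)u^{s-1}du$ is then a singularity of that function. So this integral converges for $\Re s<2$, and (2.1) is holomorphic in $0<\Re s<2$.

Now let $\rho$ be a nontrivial zero of $\zeta$. Then $s=2-\rho$ has $1<\Re s<2$, so $\Gamma(s)\zeta(s)\neq0$, and $s$ is a pole of (2.1). This is a contradiction. ∎

Fix $u$ with $V(u)<0$, and let $z>1/(4|V(u)|)$. Put $q=e^{-t}$ with $t=u/(Qn)$. We have
$$q\frac{d}{dq}\log[j]=j\eta(jt)-\eta(t).$$
Summing over $j$ gives Riemann sums, so
$$\lim_{n\to\infty}\frac1{(Qn)^2}\frac{q\mathcal D_n'(q)}{\mathcal D_n(q)}=\sum_{d\mid Q}\frac{\mu(d)}{d^2}W(u/d)-\frac{\varphi(Q)}{Q^2}W(u/Q)\le V(u)+\frac1{4z}<0.$$
The first inequality holds because every squarefree $d\le z$ divides $Q$.

A factor $(1+q)^j$ adds at most $j$ to $q\frac d{dq}\log\mathcal D_n$. So for small $\varepsilon$, large $n$ and $j\le\varepsilon n^2$, the polynomial $(1+q)^j\mathcal D_n$ has negative derivative at a point of $(0,1)$. It therefore has a negative coefficient. ∎

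## 3. A Fourier bound from semigroups

Let $P$ be $C(\alpha;q)$ or $P_\lambda(q)$, and write
$$P=\prod_{i=1}^n\frac{1-q^{d_i}}{1-q^{e_i}}=\sum_{k=0}^Dp_kq^k.$$
For $P_\lambda$, the *degrees* $d_i$ are $1,\dots,n$ and the *weights* $e_i$ are the hook lengths. For $C(\alpha;q)$, the degrees are $1,1,2,\dots,n-1$ and the weights are $1,\dots,\alpha_i$ for each $i$.

Call $G\subseteq\mathbb Z_{>0}$ a *gap set* if its complement is closed under addition. Put
$$\delta(G)=\#\{i:e_i\in G\}-\#\{i:d_i\in G\}.$$

**Lemma 2.** *We have $p_k\ge0$ for all $k$, and $\delta(G)\ge0$ for every gap set $G$.*

*Proof.* It suffices to find homogeneous polynomials $f_i$ of degrees $d_i$, in variables of weights $e_i$, whose only common complex zero is the origin. Then $P$ is the Hilbert series of the quotient ring. Moreover, as in [GLY], setting the variables with weight in $G$ to zero kills every $f_i$ with degree in $G$. The remaining variables cannot outnumber the remaining equations, so $\delta(G)\ge0$.

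For $C(\alpha;q)$, take as variables the elementary symmetric functions of multisets $X_i\subset\mathbb C$ of sizes $\alpha_i$. Choose $\gamma\in\mathbb R^r$ such that the only integer vectors orthogonal to $\gamma$ are the multiples of $\alpha$. Impose
$$\sum_i\gamma_i\sum_{x\in X_i}x^j=0\quad(1\le j<n),\qquad\sum_{x\in X_1}x=0.$$
The first equation also holds for $j=0$. By the Vandermonde determinant, the vector of multiplicities of each point in $X_1,\dots,X_r$ is orthogonal to $\gamma$. Since $\gcd(\alpha)=1$, all $n$ points coincide, and so they all equal $0$.

For $P_\lambda$, we use the finiteness of the Wronski map [EH]. Let $\beta_1>\dots>\beta_s$ be the hook lengths of the first column. Put $g_i=z^{\beta_i}+\sum_j x_{ij}z^j$, summed over $0\le j<\beta_i$ with $j\notin\{\beta_1,\dots,\beta_s\}$. The weights $\beta_i-j$ of the $x_{ij}$ are the hook lengths. The Wronskian of the $g_i$ is a nonzero constant times $z^n+f_1z^{n-1}+\dots+f_n$, with $\deg f_i=i$.

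Suppose all $f_i$ vanish. Then the vanishing orders $o_1>\dots>o_s$ at $0$ of the span of the $g_i$ have sum $\sum\beta_i$. By a dimension count, some nonzero combination of $g_i,\dots,g_s$ vanishes to order at least $o_i$, so $o_i\le\beta_i$. Equality must hold for each $i$. Hence the span contains every $z^{\beta_i}$, and all $x_{ij}$ are zero. ∎

Put $w(x)=\delta(\mathbb Z\cap[1,x])$. This function is nonnegative and vanishes outside $[1,n)$. With $B(z)=z/(e^z-1)$ we have
$$K(z):=\log P(e^{-z})=\int_0^\infty w(x)B(xz)\,\frac{dx}x\tag{3.1}$$
for $\Re z>0$ or $|z|<2\pi/n$. We use the elementary identities
$$B''(u)=\frac{u\coth(u/2)-2}{4\sinh^2(u/2)}=\sum_{l\ge1}l(lu-2)e^{-lu}=(f*f)(u),\qquad f(u)=\frac1{4\cosh^2(u/2)}.\tag{3.2}$$
Thus $B''$ is positive and decreasing on $[0,\infty)$, with $B''(0)=1/6$. The integrals $\int_0^\infty u^jB''(u)\,du$ for $j=1,2,4$ equal $1$, $\pi^2/3$ and $4\pi^4/5$.

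For $t\ge0$, let $X$ be the random variable with $\Pr(X=k)$ proportional to $p_ke^{-tk}$. Its mean is $-K'(t)$ and its variance is
$$\sigma^2=\int_0^\infty w(x)\,xB''(xt)\,dx.$$
Put $\phi(\theta)=\mathbb Ee^{i\theta(X-\mathbb EX)}$ and $\Psi=-\log|\phi|$. We prove bounds for $t>0$. They extend to $t=0$ by continuity.

For $0<\theta\le\pi$, define
$$R(x)=\frac{|\sin(x\theta/2)|}{\sinh(xt/2)},\qquad F(x)=\log\frac{|1-e^{-xt+ix\theta}|}{1-e^{-xt}}=\tfrac12\log(1+R(x)^2),$$
and let $G_\ell=\{j\in\mathbb Z_{>0}:F(j)>\ell\}$.

**Lemma 3.** *Each $G_\ell$ is a gap set, and*
$$\Psi(\theta)=\int_0^\infty\delta(G_\ell)\,d\ell.\tag{3.3}$$
*In particular the integrand is nonnegative. With $\xi=\pi/\theta$,*
$$\Psi(\theta)\ge\int_0^\xi w(x)B''(xt)\frac{1-\cos x\theta}{x}\,dx+\int_0^{\log\coth(\xi t/2)}\delta(G_\ell)\,d\ell.\tag{3.4}$$

*Proof.* Since $|\sin|$ is subadditive and $\sinh$ is superadditive, $R(i+j)\le\max(R(i),R(j))$. So $G_\ell$ is a gap set. Formula (3.3) restates $\Psi=\sum F(e_i)-\sum F(d_i)$.

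For $x\le\xi$ put $u=xt$, $v=x\theta$, $S=\sinh^2(u/2)$ and $s=\sin^2(v/2)$. Then
$$-xF'(x)=\frac s{S+s}\Big(\frac u2\coth\frac u2-\frac v2\cot\frac v2\Big).$$
Here $\frac u2\coth\frac u2-1=2SB''(u)$ and $1-\frac v2\cot\frac v2\ge v^2/12\ge2sB''(u)$. Hence $-xF'(x)\ge(1-\cos v)B''(u)>0$.

For $x\ge\xi$ we have $F(x)\le F(\xi)=\log\coth(\xi t/2)$. So the levels above $F(\xi)$ contribute exactly $\int_0^\xi w\,(-F')\,dx$ to (3.3). This gives (3.4). ∎

For an integer $0<k\le D/2$, choose $t\ge0$ with $\mathbb EX=k$. Fourier inversion gives
$$I_k:=\int_0^\pi(1-\cos\theta)\,\Re\phi(\theta)\,d\theta=\frac\pi2\big(2\Pr(X=k)-\Pr(X=k-1)-\Pr(X=k+1)\big).$$
By the AM–GM inequality, $I_k>0$ implies $p_k^2>p_{k-1}p_{k+1}$. Palindromy and downward induction from the middle then give
$$I_k>0\ \text{ for all }k_0<k\le D/2\quad\Longrightarrow\quad p_{k_0}\le p_{k_0+1}\le\dots\le p_{\lfloor D/2\rfloor}.\tag{3.5}$$

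## 4. Proof of Theorem B

In this section $P=P_\lambda$, and implied constants are absolute.

Let $c_j$ be the number of hooks of length $j$, so that $c_1$ is the number of corners. Put $H(x)=\sum_{j\le x}c_j$. In the bead diagram of $\lambda$, $c_j$ counts the positions $x$ with a hole at $x$ and a bead at $x+j$. Inspecting an intermediate position shows that $c_{i+j}\le c_i+c_j$. Hence $H(2y)\le4H(y)$ for integers $y\ge1$.

Lemma 2 gives $H(y)\ge y$ for integers $y\le n$. The hooks in one row or column are distinct, so $w(x)\le\min(m,H(x))$.

Define
$$N=\min(n,\lceil1/t\rceil),\qquad M=e^{-t}\min(m,H(N)).$$
Then
$$|K^{(j)}(t+i\theta)|\ll MN^j\qquad(1\le j\le4,\ |\theta|\le1/N).\tag{4.1}$$
To see this, differentiate (3.1). The arguments $z$ of $B$ that occur satisfy $|\Im z|\le\max(1,\Re z)$, and there $|B^{(j)}(z)|\ll(1+\Re z)e^{-\Re z}$. Also $w(x)\ll e^tM(1+x/N)^2$, and $w$ is supported in $[1,n]$. Integration gives (4.1), separately for $t\le1$ and $t>1$.

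### 4.1. The characteristic function

**Proposition 4.** *If $M$ exceeds an absolute constant, then for $0<\theta\le\pi$,*
$$\Psi(\theta)\gg M\min(1,N^2\theta^2),\qquad|\phi(\theta)|\ll(N\theta)^{-10}.$$

*Proof.* **Step 1: a large subset of the level sets.** Fix a positive integer $y\le N$. If $\theta<1/y$, put $T=\{1,\dots,y\}$. Otherwise put
$$T=\{1\le j\le y:|\sin(j\theta/2)|\ge j/(10y)\}.$$
We claim that every nonnegative subadditive sequence $(b_j)$ satisfies
$$\sum_{j\le x}b_j\le9\sum_{j\in T,\ j\le x}b_j\qquad(x\le y).\tag{4.2}$$

We may assume $\theta\ge1/y$. Let $g=\lceil1/\theta\rceil$, so that $1\le g\theta\le\pi$ and $\sin(g\theta/2)>2/5$. Let $j\le y$ lie outside $T$. Then $j\theta>\pi$ and $|\sin(j\theta/2)|<1/10$, so $j\theta>6$ and $\lfloor j/2\rfloor\ge g$.

One of $i=\lfloor j/2\rfloor$ and $i=\lfloor j/2\rfloor-g$ has $|\sin(i\theta/2)|\ge1/5$. For this $i$, both $i$ and $j-i$ lie in $T$, and $b_j\le b_i+b_{j-i}$. Each element of $T$ is used at most eight times. This proves (4.2).

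Next we show that
$$T\subseteq G_\ell\subseteq[1,20y]\tag{4.3}$$
on an interval of levels of length $\gg e^{-t}\min(1,y^2\theta^2)$. Note that $yt\le1+t$.

If $\theta<1/y$, take $F(2y)\le\ell<F(y)$. This interval has length
$$-\tfrac12\log\big(1-\sin^2(y\theta/2)/\cosh^2(yt/2)\big).$$
If $\theta\ge1/y$, put $s_y=1/(20\sinh(yt/2))$. By convexity of $\sinh$, we have $R\ge2s_y$ on $T$ and $R\le s_y$ on $[20y,\infty)$. So we may take
$$s_y\le\sqrt{e^{2\ell}-1}<2s_y.\tag{4.4}$$
Both intervals have the required length.

**Step 2: long edges.** Say that $\lambda$ has an *edge of length $L$* if two consecutive parts of $\lambda$ or of $\lambda'$, allowing a zero part, differ by at least $L$. If there is an edge of length $20y$, then (4.3) implies
$$\delta(G_\ell)\ge|G_\ell\cap[1,m]|-1\ge\min(y,m)/9-1.\tag{4.5}$$
Indeed, suppose $\lambda_i-\lambda_{i+1}\ge20y$. Row $i$ contains the hooks $1,\dots,20y$, which offset the degrees in $G_\ell$. If $i>1$, row $i-1$ contains all but at most one of these hooks again. If $i=1$, apply Lemma 2 to the remaining rows, which form a partition of size at least $m$. The second inequality is (4.2) with $b_j=1$.

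**Step 3: the first bound.** Let $y_1=\lceil N/1000\rceil$. If $H(y_1)\ge360y_1$, take $y=y_1$. By (4.2) and (4.3),
$$\delta(G_\ell)\ge H(y_1)/9-20y_1\ge H(y_1)/18\gg H(N)\ge e^tM,$$
and (3.3) gives the first bound.

Otherwise $M\le H(N)\ll N$. So $N$ is large, $t<1$, and $H(y_1)<n$. Choose a cell with hook length greater than $y_1$ such that all other cells weakly southeast of it have hook length at most $y_1$. Together these cells form a diagram $\nu$ of size at most $360y_1$.

After transposing if necessary, $\nu_1>y_1/2$, while $\nu_{1441}<y_1/4$. Thus $\nu$, and hence $\lambda$, has an edge of length $y_1/5760$. Take $y=\lfloor y_1/115200\rfloor\gg N$. Then (4.5) gives $\delta(G_\ell)\gg M$, and (3.3) again applies.

**Step 4: the second bound.** We may assume $N\theta$ is large, so that $t<1$. If $m\ge\sqrt N$, then $M\gg\sqrt N$ and the first bound suffices.

If $m<\sqrt N$, there is an edge of length $n-2m\ge N/2$. For every integer $y$ with $\max(100,1/\theta)\le y\le N/40$, (4.5) gives $\delta(G_\ell)\ge10$ on the interval (4.4). Consecutive intervals overlap, and $s_y\asymp1/(yt)\gg1$. Their union therefore has length at least $\log(N\theta)-O(1)$. Now apply (3.3). ∎

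### 4.2. Large aft

Let $M$ be large. Letting $\theta\to0$ in Proposition 4 and using (4.1) gives $\sigma^2\asymp MN^2$. With $\tau=\sigma\theta$ and an absolute $c>0$, we obtain
$$\log\phi=-\tau^2/2+O(\tau^3/\sqrt M),\qquad|\phi|\le e^{-c\tau^2}\qquad(0\le\theta\le1/N).$$
The geometric mean of the two bounds in Proposition 4 gives
$$|\phi|\ll e^{-cM}(N\theta)^{-5}\qquad(1/N\le\theta\le\pi).$$
By dominated convergence, $2\sigma^3I_k\to\sqrt{\pi/2}$ uniformly as $M\to\infty$.

By (4.1), $k\ll MN$. If $t\ge1$, then $N=1$. If $t<1$, then $M\gg\min(m,N)$. In both cases $M\gg\min(m,\sqrt k)$. So $I_k>0$ whenever $m\ge K_0$ and $K_0\le k\le D/2$, for a suitable $K_0$. This proves the first statement of part 2.

At $t=0$ we have $N=n$, $M=m$ and $K'''(0)=0$. Hence
$$|\phi-e^{-\tau^2/2}|\ll\tau^4e^{-c\tau^2}/m\qquad(0\le\theta\le1/n).$$
Fourier inversion and the tail bound prove part 1 for $m\ge K_0$.

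It remains to examine $k\le K_0$. We use
$$P=\prod_{j\le n}(1-q^j)^{1-c_j},\qquad c_j\le jc_1.$$
It follows that $p_k=c_1^k/k!+O(c_1^{k-1})$ for $k\le K_0$. When $c_1\ge K_1$, for a suitable $K_1$, these coefficients are increasing and strictly log-concave. Since $m\ge c_1-1$, this completes part 2 and gives unimodality for these shapes.

Now let $c_1<K_1$ and let $n$ be large. Then $\lambda$ has an edge of length $K_0$, so $c_j\ge1$ for $j\le K_0$. If $c_1\ge2$, the product shows that $(1-q)P$ has nonnegative coefficients through degree $K_0$.

If $c_1=1$, then $\lambda$ is a rectangle, with shorter side $a\ge2$. For $k\le K_0$, the coefficient $p_k$ counts partitions of $k$ in which a part $j$ comes in $\min(j,a)-1$ colours. Thus $(p_0,p_1,p_2)=(1,0,1)$. Increasing a largest part by one and keeping its colour, with ties broken by colour, is injective. So $p_2\le\dots\le p_{K_0}$.

Together with (3.5), this proves part 3 for $m\ge K_0$.

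### 4.3. Bounded aft

Let $1\le m<K_0$. After transposing, $\lambda=(n-m,\nu)$ with $\nu\vdash m$. Cancelling the hooks of the first row gives
$$P=\frac{\prod_{i=1}^m(1-q^{d_i})}{\prod_{h}(1-q^h)},\qquad d_i=n-m+i-\nu_i,$$
where $h$ now runs over the hooks of $\nu$. Hence $p_k\ll n^{m-1}$, $P(1)\gg n^m$ and $\sigma\ll n$. This completes part 1.

For part 3, let $n$ be large. Write
$$\frac{1-q}{\prod_h(1-q^h)}=\sum_kA_kq^k,\qquad\Pi=\prod h,\qquad\beta=\tfrac12\Big(\sum h-1\Big).$$
Then $A_k\ge0$, since $\nu$ has a hook of length $1$. With $d_J=\sum_{i\in J}d_i$,
$$\Delta_k:=p_k-p_{k-1}=\sum_{J\subseteq\{1,\dots,m\}}(-1)^{|J|}A_{k-d_J}.$$
In particular $\Delta_k\ge0$ for $k<\min d_i$. Assume $\min d_i\le k\le D/2$, and put $x=(D+1)/2-k\ge1/2$.

**The case $m\ge5$.** By Lemma 2, at most $\lfloor m/2\rfloor\le m-3$ hooks of $\nu$ share a divisor greater than $1$. Partial fractions therefore give, for all integers $j$,
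$$A_j=\frac{(j+\beta)_+^{m-2}}{(m-2)!\,\Pi}+O\big((1+|j|)^{m-4}\big).$$
Let $\rho$ be the density of a sum of independent uniform variables on the intervals $[0,d_i]$. Then
$$\Delta_k=\frac{\prod d_i}{\Pi}\,\rho'\Big(\tfrac12\sum d_i-x\Big)+O(n^{m-4}).\tag{4.6}$$
For $m\ge4$, the function $n\rho(nu)$ converges in $C^2$ to the Irwin–Hall density $\rho_m(u)$. The recursion $\rho_m'(u)=\rho_{m-1}(u)-\rho_{m-1}(u-1)$ shows that $\rho_m'>0$ on $(0,m/2)$ and $\rho_m''(m/2)<0$. So the main term of (4.6) is $\gg xn^{m-3}$, and $P$ is unimodal.

If $\nu=(1^m)$, then $P$ is a $q$-binomial coefficient. Seven shapes $\nu$ remain.

**The case $m=4$.** After cancelling $1-q$, the denominator has two even exponents and one odd exponent $o$. Here $o=3$ for $(4)$ and $(2,2)$, and $o=1$ for $(3,1)$ and $(2,1,1)$. Now
$$A_j=\frac{(j+\beta)_+^2+(-1)^jo\,j_+}{2\Pi}+O(1).$$
So (4.6) holds with error $O(n)$, and only bounded $x$ needs attention. Exactly two of the $d_i$ are even, and $\rho_4''(2)=-2$. Hence, for bounded $x$,
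$$\Delta_k=\frac n\Pi\big(2x+(-1)^ko\big)+O(1).$$
In particular $\Delta_k+\Delta_{k-1}>0$, so $(1+q)P\in\mathcal U$.

We have $D/2=2n-10$ for $\nu=(4)$, and $D/2=2n-9$ otherwise. For each $\nu$ the main term is positive except at one index:

| $\nu$ | $k$ | $\Delta_k$ |
|---|---|---|
| $(2,2)$ | $2n-9$ | $-n/6+O(1)$ |
| $(3,1)$ | $2n-9$ | $A_{2n-9}-A_{n-3}-A_{n-6}-A_{n-8}-A_{n-9}+1=0$ |
| $(2,1,1)$ | $2n-9$ | $A_{2n-9}-A_{n-4}-A_{n-6}-A_{n-7}-A_{n-9}=-\mathbf 1_{2\mid n}$ |
| $(4)$ | $2n-11$ | $A_{2n-11}-A_{n-4}-A_{n-9}-A_{n-10}-A_{n-11}=-\mathbf 1_{2\mid n}$ |

The middle two rows use $A_j=\lfloor(\lfloor j/2\rfloor+2)^2/4\rfloor$. The last row uses that $A_{2j}=A_{2j+3}$ is the integer nearest to $(j+3)^2/12$.

**The case $m=3$.** Since $A_k\to\infty$, we have $\Delta_k>0$ for $\min d_i\le k<n$. Let $k=n+j$ with $j\ge0$.

For $\nu=(2,1)$, the condition $k\le D/2$ reads $k\ge3j+11$. Here $A_k=\lfloor k/3\rfloor+1$, so $\Delta_k=A_k-(j+4)\ge0$.

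For $\nu=(3)$, the condition reads $k\ge3j+12$. Here $A_k=\lfloor k/2\rfloor-\lceil k/3\rceil+1\ge\lfloor(k+4)/6\rfloor$, so $\Delta_k=A_k-\lfloor(j+5)/2\rfloor\ge0$.

**The case $\nu=(2)$.** For $k\le D/2=n-3$ we have $\Delta_k=\mathbf 1_{2\mid k}-\mathbf 1_{k=n-3}$. So $(1+q)P\in\mathcal U$, and $P$ is unimodal exactly when $n$ is odd.

This proves Theorem B. ∎

## 5. Proof of Theorem A

Suppose that $\alpha$ is a counterexample with the least number $r$ of parts, all positive. Stucky's theorem gives $r\ge3$. The polynomials in that theorem have even degree $(a-1)(b-1)-k(k-1)$, so it does yield membership in $\mathcal U$ after multiplication by $1+q$.

From now on, $a\ge b\ge c$ denote the three largest parts, with $\alpha_1=a$, and $m=n-a$. We first show that $\alpha$ is large. We then show that $P=C(\alpha;q)$ is unimodal, which is a contradiction.

### 5.1. Arithmetic of a minimal counterexample

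For any ordering of the parts,
$$C(\alpha;q)=\binom{n-1}{\alpha_1}_qC(\alpha_2,\dots,\alpha_r;q)=\binom{\alpha_1+\alpha_2}{\alpha_1}_qC(\alpha_1+\alpha_2,\alpha_3,\dots,\alpha_r;q).$$
By minimality, deleting any part or merging any two parts makes the gcd exceed $1$.

Let $\epsilon_i$ denote the unit vectors. For each of the vectors $\epsilon_i$ and $\epsilon_i-\epsilon_j$ with $i<j$, there is therefore a prime modulo which $\alpha$ is a nonzero multiple of that vector. These vectors have different supports, so the primes are distinct. Each part is divisible by $\binom r2$ of them. Thus $c\ge30$, and $c\ge100r^4$ if $r\ge4$.

Let $r=3$, and let $\Pi$ be the product of the six primes. Then $\Pi^2\mid abcn$. By Stucky's theorem, no two of $a+b$, $a+c$, $b+c$ are coprime. This gives three further primes, modulo which $\alpha$ is a nonzero multiple of $(-1,1,1)$, $(1,-1,1)$ and $(1,1,-1)$ respectively. They differ from the first six, and two of them can coincide only if they equal $2$. So one of the following cases holds.

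*The first six primes are odd.* Then $c\ge105$ and $bc\ge3^2\cdot5\cdot7\cdot11\cdot13$, so $m>424$. Both $n^4/27$ and $3(ab)^2$ are at least $abcn\ge255255^2$. So $n>1150$ and $ab>140000$.

*All nine primes are distinct.* Then $bc(b+c)$ is divisible by eight of them, one to the third power. Hence $m^3/4\ge4\cdot9699690$, and $m>530$. Counting prime factors in the same way,
$$8n^7/729\ge abcn(a+b)(a+c)(b+c)\ge30030\cdot223092870^2.$$
So $n>2000$ and $ab\ge nm/6>140000$.

In both cases, using $c\le n/3$ and concavity in $c$ for the last inequality,
$$m\ge375,\qquad n\ge750,\qquad ab>140000,\qquad c(n-c-250)\ge51600.\tag{5.1}$$

### 5.2. Reduction to small tilts

Up to a $q$-multinomial factor, $(1-q)P$ equals
$$\frac1{1-q^n}\cdot(1-q)\binom{a+b}{a}_q\cdot(1-q)\binom{a+b+c}{c}_q.$$
By Sylvester's theorem, its coefficients are nonnegative through degree $k_0=\lfloor\frac12\min(ab,c(a+b))\rfloor$. By (3.5), it suffices to prove $I_k>0$ for $k_0<k\le D/2$.

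Fix such a $k$ and its tilt $t$. Cancel the weights $1,\dots,a$, and drop the contribution of the remaining degrees to the mean. This gives
$$k\le\sum_{i\ge2}\sum_{j\le\alpha_i}\frac j{e^{jt}-1}\le\sum_{i\ge2}\min\Big(\frac{\alpha_i}t,\frac{\pi^2}{6t^2}\Big).$$
If $r=3$ and $t\ge1/125$, then $k\le25703+\min(125c,25703)$, which contradicts (5.1) and $k>k_0$. If $r\ge4$, then $k>c^2/2$ gives $1/t\ge c/r\ge100r^3$.

In this section we set $N=\min(n,6/t)$ and $M=\min(m,N/2)$. In all cases we have shown that
$$M\ge375\,(r/3)^3.\tag{5.2}$$

### 5.3. Moments

Put $\tilde w(x)=\sum_i\min(x,\alpha_i)-x$ on $[0,n]$, and $\tilde w=0$ beyond $n$. Then $\tilde w(x)/x$ is nonincreasing, and on $[0,n]$,
$$\min(x,m,n-x)\le\tilde w(x)\le\min((r-1)x,m,n-x).$$
Since $w(x)=\tilde w(\lfloor x\rfloor)-1$ on $[1,n)$, we have $\tilde w-r\le w\le\tilde w$, and
$$w(x)\ge\frac{2M}N\min(x,N-x)-2\qquad(0\le x\le N).\tag{5.3}$$

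Integration by parts gives
$$\int_0^6\min(u,6-u)\,uB''(u)\,du=6B(6)-6B(3)+2\int_0^3B-2\int_3^6B=1.656\ldots$$
Using $t\le6/N$, (5.2) and (5.3), we obtain
$$\frac{\sigma^2}{N^2}\ge\frac{1.65M}{108}-\frac1{18}\ge\max(0.0151M,\ 2.38^2).\tag{5.4}$$

For an upper bound, note that $\int_0^nxB''(xt)\,dx\le\min(n^2/12,t^{-2})\le N^2/12$. The three upper bounds for $\tilde w$ show that $\sigma^2$ is at most each of $(r-1)\pi^2/(3t^3)$, $mN^2/12$ and $n^3/36$. Therefore
$$\sigma^2/N^2\le(r-1)M/24.\tag{5.5}$$

Let $\omega$ be the probability measure with density $\sigma^{-2}w(x)xB''(xt)$. Apply Chebyshev's integral inequality for the measure $x^2dx$ on $[0,n]$, and for the measure $x^2B''(xt)\,dx$ on $[0,\infty)$. This gives
$$\int x^3\tilde wB''(xt)\,dx\le\min\Big(\frac{3n^2}5,\frac{12\pi^2}{5t^2}\Big)\int x\tilde wB''(xt)\,dx\le\frac{\pi^2N^2}{15}\Big(\sigma^2+\frac{rN^2}{12}\Big).$$
By (5.2) and (5.4), it follows that
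$$\int x^2\,d\omega\le0.69N^2.\tag{5.6}$$

### 5.4. The three arcs

We estimate $2\sigma^3I_k$, writing $\tau=\sigma\theta$.

**The inner arc $\tau\le2.75$.** Here $N\theta<1.2$. For $x\le n$, the point $u+iv=x(t\pm i\theta)$ therefore satisfies either $|v|\le1.2$, or $u\ge6$ and $|v|\le u/5$. In both regions
$$|B'''(u+iv)|\le1.25\,B''(u).$$

In the first region, write $B'''=f'*f$ and shift each factor by $iv/2$. For real $s$,
$$|f'(s+iv/2)|\le|f(s+iv/2)|\le f(s)/\cos^2(v/4),$$
and $\cos^{-4}(0.3)<1.25$.

In the second region, differentiate the series in (3.2). The first term has modulus at most $1.05(u-2)e^{-u}$, and the others total at most $0.04(u-2)e^{-u}$. Also $B''(u)\ge(u-2)e^{-u}$.

By (5.6) and the Cauchy–Schwarz inequality, $|K'''|\le1.25\sqrt{0.69}\,N\sigma^2$ on this arc. With (5.4), Taylor's theorem gives
$$\phi=e^{-\tau^2/2+E},\qquad|E|\le0.073\tau^3<\pi/2.$$
For $|E|\le\pi/2$ we have $\Re e^E\ge(1-|E|)_+$. Since $N\ge750$, we also have $2(1-\cos\theta)\ge0.999\,\theta^2$. The inner arc therefore contributes at least
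$$0.999\int_0^\infty\tau^2e^{-\tau^2/2}(1-0.073\tau^3)\,d\tau=0.999\big(\sqrt{\pi/2}-0.584\big)>0.66.$$

**The middle arc $2.75/\sigma\le\theta\le\pi/N$.** For $v\le\pi$ we have $1-\cos v\ge\frac{v^2}2(1-v^2/\pi^2)$, and the right side is negative for $v>\pi$. So (3.4) and (5.6) give
$$\Psi\ge\tfrac12\tau^2(1-0.07N^2\theta^2),\qquad N\theta\le\min(\pi,\tau/2.38).$$
Thus $\Psi\ge\gamma\tau^2$, with $\gamma=0.4$ for $2.75\le\tau\le4$, $\gamma=0.277$ for $4\le\tau\le6$, and $\gamma=0.154$ for $\tau\ge6$. We use
$$\int_{\tau_0}^\infty\tau^2e^{-\gamma\tau^2}d\tau\le\Big(\frac{\tau_0}{2\gamma}+\frac1{4\gamma^2\tau_0}\Big)e^{-\gamma\tau_0^2}.$$
The middle arc contributes at most $0.195+0.096+0.084<0.38$ in absolute value.

**The outer arc $\pi/N\le\theta\le\pi$.** Put $\xi=\pi/\theta$ and $\kappa=N/\xi\ge1$. We have $B''(3)>0.072$ and $\int_0^\pi(1-\cos v)\,dv/v<1.65$. By (5.3), the first term of (3.4) is at least
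$$0.144\,\frac MN\int_0^{\min(\xi,N/2)}(1-\cos x\theta)\,dx-\frac14.\tag{5.7}$$
For $1\le\kappa\le2$ we have $\frac12-\frac{\sin(\pi\kappa/2)}{\pi\kappa}\ge0.18\kappa$. Hence
$$\Psi\ge M\kappa/40-1/4\qquad(1\le\kappa\le2).\tag{5.8}$$

For $\kappa\ge2$, (5.7) equals $0.144M\xi/N-1/4$. We claim that
$$\Psi\ge0.144M/r-1/4+4\log^+(\kappa/r)\qquad(\kappa\ge2).\tag{5.9}$$
Put $y=N/r$, so that $250\le y\le a$ and $yt\le2$. The claim is clear if $\xi\ge y$. If $\xi<y$, we use the levels
$$\ell=\log\coth(Zt/2),\qquad\xi\le Z\le y,$$
in the second term of (3.4). At these levels $G_\ell\subseteq[1,a]$. By strict convexity of $\sinh$, the set $G_\ell$ contains every $j\le Z/2$ with $|\sin(j\theta/2)|\ge j/Z$.

Choose an integer $g$ with $2\pi/3\le g\theta\le4\pi/3$. Every $j\le\min(g,Z/2)$ lies in $G_\ell$. If $g<j\le Z/2$, then one of $i=j$ and $i=j-g$ has $|\sin(i\theta/2)|\ge1/2$, and so lies in $G_\ell$. Hence $|G_\ell\cap[1,J]|\ge J/2$ for every integer $J\le Z/2$. It follows that
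$$\delta(G_\ell)\ge|G_\ell\cap[1,b]|+|G_\ell\cap[1,c]|-1\ge\tfrac12\big(\min(b,Z/2)+\min(30,Z/2)-4\big).$$

Now $|d\ell/dZ|=t/\sinh(Zt)\ge0.55/Z$. Also $\min(b,Z/2)$ is at least $MZ/N$ and at least $\min(30,Z/2)$. Since $\delta(G_\ell)\ge0$, the second term of (3.4) is at least
$$0.144\,\frac{M(y-\xi)}N+4\log\frac y\xi+\int_\xi^y\big(0.4\min(30,Z/2)-5.1\big)\frac{dZ}Z.$$
The last integrand changes sign once, from negative to positive. Its integral over $[1,250]$ is
$$11.8-5.1\log60+6.9\log(25/6)>0.$$
So the last integral is nonnegative, and (5.9) follows.

The outer arc contributes at most $(\pi\sigma/N)^3\int_1^N\kappa^2e^{-\Psi}d\kappa$ in absolute value. By (5.5), (5.8) and (5.9), this is at most
$$\pi^3e^{1/4}\Big(\frac{(r-1)M}{24}\Big)^{3/2}\Big(\frac{e^{-M/40}}{M/40-2}+\frac43r^3e^{-0.144M/r}\Big).$$
In the range (5.2), this expression decreases in $M$. Along $M=375(r/3)^3$ it decreases in $r$. At $r=3$, $M=375$ it is less than $0.09$.

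Adding the three arcs gives
$$2\sigma^3I_k>0.66-0.38-0.09>0.$$
So $P\in\mathcal U$, and hence $(1+q)P\in\mathcal U$. This contradiction proves Theorem A. ∎
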